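# A short proof that $\mathrm{ES}(n)\le 2^{n+O(n^{1/3})}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Shao and Shen recently proved that any $2^{n+O(n^{1/3})}$ points in general position in the plane contain $n$ points in convex position. The main difficulty in their proof is a selection theorem for lattice paths, which they prove by an adaptive multiscale construction. We replace that construction by one application of Markov's inequality and one double count. This gives a short, self-contained proof of the full bound.

## 1. Introduction

Let $\mathrm{ES}(n)$ be the least integer such that every set of $\mathrm{ES}(n)$ points in the plane in general position (no three collinear) contains $n$ points in convex position. Erdős and Szekeres [3, 4] proved that
$$2^{n-2}+1\le \mathrm{ES}(n)\le\binom{2n-4}{n-2}+1$$
and conjectured that the lower bound is exact. Suk [9] proved the upper bound $2^{n+O(n^{2/3}\log n)}$. Holmsen, Mojarrad, Pach and Tardos [5] improved it to $2^{n+O(\sqrt{n\log n})}$. The best bound known is the following, where $\log$ is to base two.

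**Theorem 1** (Hu, Shao and Shen [6]). *There is an absolute constant $C$ with the following property. If $P$ is a nonempty finite planar set in general position, and $\chi$ is the largest size of a subset of $P$ in convex position, then*
$$\log|P|\le \chi+C\chi^{1/3}.$$
*Consequently $\mathrm{ES}(n)\le 2^{n+O(n^{1/3})}$.*

To my knowledge, the proof in [6] is the only previous one. It encodes points as lattice paths and selects a large family of paths that are close together. It then glues caps and cups among the corresponding points, and repeats.

The selection is the long part, and the authors identify it as the main difficulty. They build a partition of the time axis common to all the paths by repeated bisection, discarding paths by majority vote at each stage. They bound the number of bisections separately at every dyadic scale. This bound depends on the number of surviving paths, which in turn depends on the number of bisections, so a bootstrap is needed. Finally they record heights at two different precisions and verify closeness by cases.

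**What is new.** We give a different proof of the selection step (Proposition 2), which uses no common partition, dyadic scales or bootstrap. Each path is cut, independently of the others, whenever its height has changed by $d$. A *sketch* of the path consists of one point from the bounding box of each piece. Paths with a common sketch are close, by a single chain of inequalities. A typical path has many sketches, so double counting gives a sketch shared by many paths.

**What is not new.** The encoding, gluing and iteration in Sections 3 and 4 are those of [6], with lighter bookkeeping, and we prove them in full. Related encodings appear in [1, 8]. Cutting a random path at successive exit times is a classical device; see, for example, [7]. Our double count is a discrete analogue of the entropy bound for Sobolev balls [2], which we do not use.

The only outside estimates we need are the reflection principle and Chernoff's bound. For a simple random walk $(W_t)$ started at $0$ and positive integers $m,d$, they give
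$$\Pr\Big(\max_{t\le m}|W_t|\ge d\Big)\le 4\Pr(W_m\ge d)\le 4e^{-d^2/(2m)}.\tag{1}$$

## 2. Narrow families of paths

A *path* starts at $(0,0)$ and takes unit steps east or north. Its *length* is its number of steps. A lattice point $v=(x,y)$ has *time* $x+y$ and *height* $h(v)=x-y$. We order lattice points coordinatewise, so any two vertices of one path are comparable.

A family of paths is *$d$-narrow* if $|h(v)-h(v')|\le 3d$ whenever $v$ and $v'$ are incomparable vertices of paths in the family.

**Proposition 2.** *Let $N,d$ be positive integers with $d^3>50N$. Every family $\Omega$ of at least $2^{N-14d}$ paths of length $N$ has a $d$-narrow subfamily of size at least*
$$\frac{|\Omega|}{2\,d^{100}\,e^{40\sqrt{N/d}}}.$$

*Proof.* Define the *stops* $s_0,\dots,s_k$ of a path as follows. Put $s_0=(0,0)$, and let $s_i$ be the first vertex after $s_{i-1}$ with $|h(s_i)-h(s_{i-1})|=d$, for as long as there is one. The part from $s_{i-1}$ to $s_i$ is the $i$th *piece*, and $\ell_i$ is its length. Call the path *tame* if
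$$\sum_{i=1}^k\frac1{\ell_i}\le\frac{50}{d}.$$

**Step 1: at least half of the paths in $\Omega$ are tame.** Take an infinite path with independent uniformly random steps. Its height is a simple random walk, so its piece lengths $\ell_1,\ell_2,\dots$ are almost surely finite, independent and identically distributed.

Put $Y_i=e^{d^2/(4\ell_i)}$. By (1), $\Pr(\ell_i\le m)\le 4e^{-d^2/(2m)}$ for all real $m>0$. Equivalently, $\Pr(Y_i\ge y)\le 4/y^2$ for $y>1$. Hence $\mathbb E Y_i\le 2+\int_2^\infty 4y^{-2}\,\mathrm dy=4$. Markov's inequality for $Y_1\cdots Y_d$ gives
$$\Pr\Big(\sum_{i=1}^d\frac1{\ell_i}>\frac{50}d\Big)\le 4^d e^{-12.5d}\le 2^{-15d}.$$
Outside this event, Cauchy–Schwarz gives $\ell_1+\dots+\ell_d\ge d^3/50>N$. The first $N$ steps then contain fewer than $d$ pieces, and so form a tame path. Thus at most $2^{N-15d}\le|\Omega|/2$ paths of length $N$ are not tame.

**Step 2: paths with a common sketch form a $d$-narrow family.** A *sketch* of a path with stops $s_0,\dots,s_k$ is any sequence of lattice points $(m_1,\dots,m_k)$ such that
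$$s_{i-1}\le m_i\le s_i\quad\text{and}\quad h(m_i)=h(s_i)\qquad(1\le i\le k).$$
The points $m_i$ need not lie on the path.

Let $v,v'$ be incomparable vertices of two paths with a common sketch. Let $s_i$ be the last stop of the first path at or before $v$, and let $s'_j$ be the last stop of the second path at or before $v'$. By symmetry, assume $i\le j$. If $j\ge i+2$, then
$$v\le s_{i+1}\le m_{i+2}\le s'_{i+2}\le v',$$
a contradiction. So $j\in\{i,i+1\}$. Since $h(s_i)=h(s_i')$, consecutive terms of $h(v),h(s_i),h(s'_j),h(v')$ differ by at most $d$. Hence $|h(v)-h(v')|\le 3d$.

**Step 3: double counting.** A sketch with $k$ points is determined by their times, which increase strictly within $\{1,\dots,N\}$, and the signs of the $k$ height changes. So there are at most $2^k\binom Nk\le(2N)^k/k!$ such sketches in all.

Now fix a tame path with $k$ pieces. Its $i$th piece has $(\ell_i+d)/2$ steps in one direction and $(\ell_i-d)/2$ in the other. We may therefore take $m_i=s_i-(r,r)$ for any integer $0\le r\le(\ell_i-d)/2$. This gives at least $\ell_i/4$ choices if $\ell_i\ge 2d$, and at least $1\ge\ell_i/(4d)$ choices otherwise. By tameness, at most $100$ pieces have $\ell_i<2d$. So the number of sketches of the path is at least
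$$d^{-100}\prod_{i=1}^k\frac{\ell_i}4\ \ge\ d^{-100}\,k!\,\Big(\frac d{200}\Big)^k,$$
where we used $k!\prod_i \ell_i^{-1}\le\big(\sum_i\ell_i^{-1}\big)^k\le(50/d)^k$.

Let $M$ be the largest size of a $d$-narrow subfamily of $\Omega$. Let $\Omega_k$ be the set of tame paths in $\Omega$ with exactly $k\ge0$ pieces. By Step 2, each sketch belongs to at most $M$ paths of $\Omega$, so
$$|\Omega_k|\cdot d^{-100}\,k!\,\Big(\frac d{200}\Big)^k\le M\,\frac{(2N)^k}{k!}.$$
Put $z=20\sqrt{N/d}$. Summing over $k$ and using Step 1, we obtain
$$\frac{|\Omega|}2\le\sum_{k\ge0}|\Omega_k|\le Md^{100}\sum_{k\ge0}\Big(\frac{z^k}{k!}\Big)^2\le Md^{100}e^{2z}.\qquad\blacksquare$$

## 3. Caps and cups

Fix $P$ and $\chi$ as in Theorem 1. Rotate the plane so that no two points of $P$ lie on a vertical line. A sequence of points, listed from left to right, is a *cap* if its edge slopes decrease and a *cup* if they increase. Its *length* is its number of edges. A single point is both a cap and a cup, of length $0$.

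Every cap or cup is in convex position, so in $P$ it has length less than $\chi$. A cap and a cup with the same two distinct endpoints together form a set in convex position, whose size is the sum of their lengths. That sum is therefore at most $\chi$.

Let $X\subseteq P$ be nonempty. Let $A$ and $U$ be the greatest lengths of a cap and of a cup in $X$, and put
$$S(X)=A+U<2\chi.$$

**The encoding.** For $p\in X$ and $\theta\in\mathbb R$, define:

- $x_p(\theta)$, the greatest length of a cap in $X$ that ends at $p$ and has all slopes at least $\theta$;
- $y_p(\theta)$, the greatest length of a cup in $X$ that ends at $p$ and has all slopes at most $\theta$.

As $\theta$ decreases, both coordinates of $v_p(\theta)=(x_p(\theta),\,U-y_p(\theta))$ are nondecreasing. So we can choose a path $\gamma_p$ from $(0,0)$ to $(A,U)$ through all the points $v_p(\theta)$.

Suppose that $p,q\in X$, that $p$ is to the left of $q$, and that $\theta$ is the slope of $pq$. By general position, no edge ending at $p$ has slope $\theta$. We can therefore append $q$ to the cap and the cup defining $x_p(\theta)$ and $y_p(\theta)$. This gives
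$$x_q(\theta)-x_p(\theta)>0,\qquad y_q(\theta)-y_p(\theta)>0.\tag{2}$$
Hence $v_p(\theta)$ and $v_q(\theta)$ are incomparable, and $\gamma_p\ne\gamma_q$. The paths have length $S(X)$, so
$$|X|\le 2^{S(X)}.\tag{3}$$
The two differences in (2) add up to $h(v_q(\theta))-h(v_p(\theta))$. So if $\gamma_p$ and $\gamma_q$ belong to a $d$-narrow family, then
$$x_q(\theta)-x_p(\theta)\le3d,\qquad y_q(\theta)-y_p(\theta)\le 3d.\tag{4}$$

**Lemma 3.** *Let $T\subseteq X$ be nonempty, and suppose that $\{\gamma_p:p\in T\}$ is $d$-narrow. Then some $X'\subseteq T$ satisfies*
$$|X'|\ge\frac{|T|}{3\chi^2}\qquad\text{and}\qquad S(X')\le\frac{\chi+S(X)}2+3d.$$

*Proof.* If $|T|=1$, take $X'=T$. Otherwise split $T$ by a vertical line into a left part $L$ and a right part $R$, each of size at least $|T|/3$.

Label each point of $L$ by the lengths of the longest cap and the longest cup in $L$ *starting* there. There are at most $\chi^2$ labels. Let $L'$ be the set of points with a most frequent label $(a,u)$. Then $|L'|\ge|T|/(3\chi^2)$. Also $S(L')\le a+u$, since every cap or cup in $L'$ starts at a point with this label. Define $R'\subseteq R$ and $(a',u')$ in the same way, using caps and cups in $R$ *ending* at each point. Fix $p\in L'$ and $q\in R'$.

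Take a cap $K\subseteq L$ of length $a$ starting at $p$, and a cap $K'\subseteq R$ of length $a'$ ending at $q$. Let $bc$, with $b\in K$ and $c\in K'$, be the edge of the upper convex hull of $K\cup K'$ that crosses the vertical line. Let $\theta$ be its slope. All other points of $K\cup K'$ lie strictly below the line $bc$. So the slopes of $K$ are greater than $\theta$ before $b$ and less than $\theta$ after $b$, and the same holds for $K'$ and $c$. Following $K$ up to $b$, then $bc$, then $K'$ from $c$, we obtain a cap from $p$ to $q$.

The unused part of $K$ can be appended to the cap defining $x_b(\theta)$, so its length is at most $A-x_b(\theta)$. The unused part of $K'$ has length at most $x_c(\theta)$. By (4), the new cap has length at least
$$a+a'-A-\big(x_c(\theta)-x_b(\theta)\big)\ge a+a'-A-3d.$$
The same argument, with cups, the lower hull and $y$ in place of $x$, gives a cup from $p$ to $q$ of length at least $u+u'-U-3d$. These two lengths add up to at most $\chi$. Therefore
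$$S(L')+S(R')\le a+u+a'+u'\le\chi+S(X)+6d,$$
and one of $L',R'$ serves as $X'$. $\blacksquare$

## 4. Proof of Theorem 1

For nonempty $X\subseteq P$, put $\Delta(X)=S(X)-\chi$, so that $\Delta(X)<\chi$. Start with $X=P$, and repeat the following round as long as
$$|X|>2^\chi\qquad\text{and}\qquad\Delta:=\Delta(X)>84\chi^{1/3}.$$

Since $\Delta>84$, there is an integer $d$ with $\Delta/14\le d\le\Delta/12$. Put $N=S(X)<2\chi$. Then
$$d^3>216\chi>50N\qquad\text{and}\qquad |X|>2^{N-\Delta}\ge2^{N-14d}.$$
Apply Proposition 2 to the paths encoding the current set $X$, and then apply Lemma 3. We obtain a nonempty $X'\subseteq X$ with
$$\Delta(X')\le\frac\Delta2+3d\le\frac34\Delta$$
and
$$\log\frac{|X|}{|X'|}\le\log\Big(6\chi^2d^{100}e^{40\sqrt{N/d}}\Big)=O\Big(\sqrt{\chi/\Delta}+\log\chi\Big).$$
Replace $X$ by $X'$. This ends the round.

There are $O(\log\chi)$ rounds. From each round to the next, $\sqrt{\chi/\Delta}$ grows by a factor of at least $\sqrt{4/3}$, and in every round it is less than $\chi^{1/3}$. So these terms sum to $O(\chi^{1/3})$. The total decrease in $\log|X|$ is therefore $O(\chi^{1/3}+\log^2\chi)=O(\chi^{1/3})$.

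By the stopping rule and (3), the final set satisfies $\log|X|\le\chi+84\chi^{1/3}$. Hence
$$\log|P|\le\chi+O(\chi^{1/3}).$$
If $P$ has no $n$ points in convex position, then $\chi<n$. It follows that $\mathrm{ES}(n)\le2^{n+O(n^{1/3})}$. $\blacksquare$
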